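\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\begin{document}
\title{\bf Sandpile models and random walkers beyond the average avalanche size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average avalanche sizes of the Bak-Tang-Wiesenfeld (BTW) and Manna
sandpiles are known to equal the average path length of a random walker on the
same lattice [Y. Shilo and O. Biham, Phys. Rev. E {\bf 67}, 066102 (2003)].
Here this connection is extended to all orders. The generating function of the
total size of $t$ successive avalanches is obtained, up to a factor bounded in
$t$, for every conservative model with independent and unbiased relaxation
vectors. For the Manna model, on a lattice of any size $L$, each cumulant per
avalanche equals the corresponding cumulant of the walker's path length. For
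the BTW model the path length is replaced by its mean at a fixed starting site.
On large lattices all the symmetric models fall into an explicit one-parameter
family. Two results on a single avalanche are also proved. The size
distribution of the Manna model has exactly the same exponential decay rate as
the path length distribution. In dimensions $d\ge5$, the $q$th moment of the
BTW avalanche size is of order $L^{4q-2}$, up to logarithms, for every $q\ge1$.
\end{abstract}

\pacs{05.65.+b, 05.40.Fb, 05.70.Ln}
\maketitle

\section{Introduction}

Sandpile models are the standard examples of self-organized criticality
\cite{BTW}. Grains are dropped one at a time on a lattice, overloaded sites
pass grains to their neighbors, and the system settles into a steady state with
avalanches of all sizes. The toppling rule may be deterministic, as in the
model of Bak, Tang and Wiesenfeld (BTW), or stochastic, as in the model of
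Manna \cite{Manna}. Simulations indicate that the two rules lead to different
universality classes \cite{BenHur}. Much of the evidence concerns the moments
of the avalanche size $n$ on a lattice of size $L$, which are fitted to
$\langle n^q\rangle\sim L^{\sigma(q)}$ \cite{Tebaldi,Lubeck}.

The first moment is understood completely. Dhar calculated it for the BTW model
\cite{Dhar90}. Shilo and Biham showed that it is the same for the BTW and Manna
models, and that it equals the mean number of steps that a random walker needs
to leave the lattice \cite{SB}. It was later evaluated in other geometries
\cite{Pruessner}. Less is known at higher orders. The variance of a sum of
successive avalanche sizes was studied for the Oslo model \cite{GarciaMillan},
and large deviations of avalanche currents were obtained by the Bethe ansatz for
the one-dimensional raise and peel model \cite{PPR}. For a single BTW avalanche,
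the rigorous work deals mainly with tails on the infinite lattice. Hutchcroft
determined them up to constants for $d\ge5$ \cite{Hutchcroft}. Bounds are known
for $d\le4$ \cite{BHJ,HS}, and exponents for $d=3$ have been announced
\cite{LLS}. For $d=2$, avalanches were only recently proved to be finite
\cite{BouRabee}.

This paper carries the connection with random walks beyond the average. Let
$U_t$ be the total size of $t$ successive avalanches in the steady state. Let
$T$ be the path length of a walker that starts at a uniformly chosen site $x$,
and let $w(x)$ be its mean when $x$ is given. We show that the cumulants
$\kappa_q$ satisfy
\begin{equation}\label{eq:main}
\kappa_q(U_t)=
\begin{cases}
t\,\kappa_q(T)+O(1) & \text{(Manna)},\\
t\,\kappa_q\big(w(x)\big)+O(1) & \text{(BTW)},
\end{cases}
\end{equation}
as $t\to\infty$, for every $q\ge1$ and every $L\ge2$. The case $q=1$ gives the
result of Ref.~\cite{SB}, and the case $q=2$ separates the two models.
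Equation~(\ref{eq:main}) follows from an exact identity that holds for a general
relaxation rule. The identity also gives the large deviations of $U_t$, and the
limits of all the cumulants as $L\to\infty$ [Eq.~(\ref{eq:limit})]. We then turn
to a single avalanche, and find the far tail of its size in the Manna model
[Eq.~(\ref{eq:tail})] and the exponents $\sigma(q)$, $q\ge1$, of the BTW model
for $d\ge5$ [Eq.~(\ref{eq:highd})]. We do not determine the single-avalanche
exponents $\sigma(q)$, $q>1$, in two dimensions.

The exact identity is of the type introduced by Wald \cite{Wald}. The lattice
equation behind it is a deformation of Dhar's relations between the addition
operators \cite{Dhar90,Dhar99}, and in the BTW case the identity follows at once
from his balance equation. The argument for $d\ge5$ combines the decomposition
into waves \cite{IKP} with tree diagrams \cite{AN,Hutchcroft}. Its additional
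ingredient is a bound on the number of waves, which allows high moments of waves
to be transferred to avalanches.

The models are defined in Sec.~II, and the required properties of random walks
are collected in Sec.~III. The exact identity is derived in Sec.~IV. Large
lattices and single avalanches are treated in Sec.~V. A discussion and a summary
follow in Secs.~VI and VII.

\section{Sandpile Models}

The lattice is $V=\{1,\dots,L\}^d$, with $L\ge2$ and $M=L^d$ sites. The letter
$e$ runs over the $2d$ unit vectors. Site $x$ holds $\eta(x)$ grains, and is
unstable if $\eta(x)\ge m$, where $m\ge2$ is the threshold. When it topples it
loses $m$ grains, and $\xi(e)$ of them move to $x+e$. Grains that leave $V$ are
lost. The relaxation vector $\xi$ is drawn independently at each toppling from a
fixed distribution with
\begin{equation}
\sum_e\xi(e)=m,\qquad \E\,\xi(e)=\frac{m}{2d}.
\end{equation}
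For definiteness, the first unstable site in lexicographic order is toppled at
each step. By the Abelian property, this choice does not affect the statistics.

In the BTW model $m=2d$ and $\xi(e)=1$. By the Manna model we mean the
unrestricted two-state model of Ref.~\cite{SB}, in which $m=2$ and the two
grains choose their directions independently. Two other variants with $m=2$ are
described there for $d=2$. In the two-vector model the grains move in opposite
directions. In the six-vector model they move along a uniformly chosen pair of
distinct directions.

An avalanche starts when a grain is added to a stable configuration at a
uniformly chosen site. Its size $n$ is the number of hops of grains, which is
$m$ times the number of topplings. We write $\eta_t$ for the configuration after
$t$ avalanches, and $U_t=n_1+\dots+n_t$. The configuration $\eta\equiv m-1$ can
be reached from any stable configuration by additions alone. The chain $\eta_t$
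therefore has one recurrent class and a unique steady state, whose averages are
denoted by $\langle\cdot\rangle$. A bar denotes the average over the sites of
$V$. The constants $C,c>0$ may change from line to line. They may depend on $d$
and on the relaxation rule, but not on $L$.

\section{Random walks on finite lattices}

Let $T_x$ be the number of steps that a simple random walker takes from $x$
until it leaves $V$. Write $(Av)(x)=(2d)^{-1}\sum_ev(x+e)$. The mean
$w(x)=\E T_x$ and the generating function $\psi_\lambda(x)=\E e^{\lambda T_x}$
satisfy
\begin{equation}\label{eq:rw}
w=1+Aw,\qquad \psi_\lambda=e^\lambda A\psi_\lambda\qquad\text{in }V,
\end{equation}
with $w=0$ and $\psi_\lambda=1$ outside $V$. Let $g(x,y)=g(y,x)$ be the mean
number of visits to $y$ before the exit, so that $w(x)=\sum_yg(x,y)$. We use the
standard estimates \cite{LL} $\max w\le CL^2$ and $\overline w\ge cL^2$, and, for
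$d\ge3$, $g(x,y)\le C(1+|x-y|)^{2-d}$. On $\mathbb Z^d$, the probability that
the walker is at a given site after $k$ steps is at most $Ck^{-d/2}$.

The restriction of $A$ to $V$ is a symmetric matrix, diagonalized by sine modes.
Its norm and its leading eigenvector are
\begin{equation}
\rho=\cos\frac{\pi}{L+1}\equiv e^{-\lambda_1},\qquad
f(x)=\prod_{i=1}^d\sin\frac{\pi x_i}{L+1}.
\end{equation}
Here $\rho\ge1/2$, and $\lambda_1\simeq\pi^2/(2L^2)$ for large $L$. The
probability $\Prob(T_x>k)$ is the $k$th power of this matrix applied to the
constant function $1$. Hence
\begin{equation}\label{eq:rwtail}
f(x)\rho^k\le\Prob(T_x>k)\le C\rho^k .
\end{equation}
The lower bound holds because $f\le1$. The upper bound is trivial for $k\le L^2$.
For larger $k$, the first $k-L^2$ steps give a vector of $\ell^2$ norm at most
$\rho^{k-L^2}L^{d/2}$, and the last $L^2$ steps map $\ell^2$ to $\ell^\infty$
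with norm at most $CL^{-d/2}$. It follows that $\psi_\lambda$ is finite exactly
for $\lambda<\lambda_1$, and diverges as $\lambda\uparrow\lambda_1$. Summing
Eq.~(\ref{eq:rwtail}) gives
\begin{equation}\label{eq:psibound}
1\le\psi_{(1-\epsilon)\lambda_1}\le C/\epsilon,\qquad 0<\epsilon\le1 .
\end{equation}

We also need two regularity estimates. Put $\delta_ev(x)=v(x+e)-v(x)$ and
$s_ev=(\delta_ev+\delta_{-e}v)/2$. If $(1-A)v=h$ in $V$ and $v=0$ outside, then
\begin{equation}\label{eq:reg}
\max_{x\in V,\,e}|\delta_ev|\le CL\max|h|,\qquad
\sum_{x\in V}|s_ev|^2\le d^2\sum_{x\in V}|h|^2 .
\end{equation}
The second estimate holds separately for each sine mode. For the first, extend
$v$ and $h$ to $\mathbb Z^d$ by odd reflection, and let $B=(1+A)/2$. Then
$v=\frac12\sum_{k<L^2}B^kh+B^{L^2}v$. Now apply $\max|v|\le CL^2\max|h|$ and the
usual bound $\max|\delta_eB^kF|\le C(k+1)^{-1/2}\max|F|$ for the lazy walk.

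\section{The connection between the generating functions}

Consider first the quantity $\sum_xw(x)\eta(x)$ during an avalanche. By
Eq.~(\ref{eq:rw}), each toppling lowers it by $m$ on average. Since it is
nonnegative, every avalanche ends with probability one. This is the conservation
law behind the result of Ref.~\cite{SB}. In the BTW model the decrease is
deterministic. An avalanche from $\eta$ to $\eta'$, started at $x$, then has size
\begin{equation}\label{eq:balance}
n=w(x)+\sum_yw(y)[\eta(y)-\eta'(y)]\le CL^{d+2}.
\end{equation}

To reach higher orders we replace this sum over grains by a product. Suppose that
$\phi$ is positive, equals $1$ outside $V$, and solves
\begin{equation}\label{eq:phi}
\phi(x)^m=e^{\lambda m}\,\E\prod_e\phi(x+e)^{\xi(e)},\qquad x\in V .
\end{equation}
Put $\Phi(\eta)=\prod_x\phi(x)^{\eta(x)}$. Define a tilted model by multiplying
the probability of the relaxation vector $\xi$ at the site $x$ by
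$e^{\lambda m}\phi(x)^{-m}\prod_e\phi(x+e)^{\xi(e)}$. By Eq.~(\ref{eq:phi}), the
tilted probabilities add up to one. The factors telescope, so the probability of
an entire avalanche from $\eta$ to $\eta'$, started at $x$, is multiplied by
$e^{\lambda n}\Phi(\eta')/[\phi(x)\Phi(\eta)]$.

The tilted avalanches also end with probability one. Indeed, only finitely many
configurations can occur, since there are at most $(m-1)M+1$ grains. From each of
them some sequence of relaxation vectors leads to a stable configuration, and
this sequence keeps a positive probability after tilting. Summing over all
avalanches therefore gives
\begin{equation}\label{eq:one}
\E\big[e^{\lambda n}\Phi(\eta')\,\big|\,\eta,x\big]=\phi(x)\Phi(\eta).
\end{equation}
Averaging over $x$ and iterating, we obtain the exact identity
\begin{equation}\label{eq:exact}
\E\big[e^{\lambda U_t}\Phi(\eta_t)\,\big|\,\eta_0\big]
=\overline\phi^{\,t}\,\Phi(\eta_0).
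\end{equation}
Stable heights lie between $0$ and $m-1$. Thus, for all $t$,
\begin{equation}\label{eq:scgf}
\big|\ln\langle e^{\lambda U_t}\rangle-t\Lambda(\lambda)\big|
\le(m-1)\sum_x|\ln\phi(x)|,\qquad \Lambda(\lambda)=\ln\overline\phi .
\end{equation}
The same bound holds for any stable initial configuration.

Equation~(\ref{eq:phi}) has at most one positive solution. To see this, deposit
every grain at the same site $x$. The argument above then identifies
$\ln\phi(x)$ as the growth rate of $\E e^{\lambda U_t}$.

A solution exists whenever $m\lambda<\lambda_1$. Write Eq.~(\ref{eq:phi}) as
$\phi=\mathcal F(\phi)$ by taking the $m$th root. The map $\mathcal F$ is
continuous and preserves order. Jensen's inequality gives
$\mathcal F(e^{\lambda w})\ge e^{\lambda w}$ and
$e^{\lambda w}\le\psi_{m\lambda}^{1/m}$. The inequality between the geometric and
arithmetic means gives
$\mathcal F(\psi_{m\lambda}^{1/m})\le\psi_{m\lambda}^{1/m}$. The iterates of
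$e^{\lambda w}$ therefore increase to a solution, and
\begin{equation}\label{eq:order}
e^{\lambda w}\le\phi\le\psi_{m\lambda}^{1/m}.
\end{equation}

For the two main models the equation can be solved. In the BTW model it is linear
in $\ln\phi$, and $\phi=e^{\lambda w}$ for every $\lambda$. In the Manna model the
average over the two directions factorizes. The equation becomes
$\phi=e^\lambda A\phi$, so $\phi=\psi_\lambda$ for every $\lambda<\lambda_1$.
Hence
\begin{equation}\label{eq:two}
\Lambda_{\rm BTW}(\lambda)=\ln\overline{e^{\lambda w}},\qquad
\Lambda_{\rm Manna}(\lambda)=\ln\E e^{\lambda T}.
\end{equation}
By Eq.~(\ref{eq:order}), the BTW rule has the smallest $\Lambda$ of all the
rules. At a given $m$, the largest is attained when all $m$ grains move together.

It remains to pass from generating functions to cumulants, which requires complex
$\lambda$. Fix $L$. At $\lambda=0$ the linearization of Eq.~(\ref{eq:phi}) is
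given by the invertible matrix $1-A$, so $\phi$ is analytic near $\lambda=0$.
Also, $n$ has an exponential moment by Eq.~(\ref{eq:one}). On the recurrent
class, the matrix
\[
Q_\lambda(\eta,\eta')=\E[e^{\lambda n};\eta_1=\eta'\mid\eta_0=\eta]\,
\frac{\Phi(\eta')}{\overline\phi\,\Phi(\eta)}
\]
is therefore analytic. Its row sums are $1$, and it vanishes wherever the
transition matrix $Q_0$ does.

Some power $Q_0^k$ has only positive entries within each cyclic class and none
between classes. It thus contracts the diameter of the range of a function on each
class. Since $Q_\lambda^k-Q_0^k$ is small and annihilates constants on each class,
$Q_\lambda^k$ contracts this diameter too. It also changes the function by at most
a constant times the diameter. Starting from $\Phi^{-1}=1+O(\lambda)$ and summing
a geometric series, we find that $Q_\lambda^t\Phi^{-1}=1+O(\lambda)$ uniformly in
$t$. Thus $\langle e^{\lambda U_t}\rangle=\overline\phi^{\,t}[1+O(\lambda)]$ in a
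complex disk, and Cauchy's formula gives
\begin{equation}\label{eq:cum}
\kappa_q(U_t)=t\,k_q+O(1),\qquad k_q=\Lambda^{(q)}(0),
\end{equation}
for every relaxation rule. The error term depends on $q$ and $L$, but is bounded
in $t$. Together with Eq.~(\ref{eq:two}), this proves Eq.~(\ref{eq:main}).

Both functions in Eq.~(\ref{eq:two}) are smooth where they are finite, and the
second diverges at $\lambda_1$. The G\"artner-Ellis theorem \cite{DZ} therefore
applies. We conclude that in the Manna model $U_t/t$ obeys a large deviation
principle with the same rate function as the average path length of $t$
independent walkers. In the BTW model the same holds with $w(x)$ in place of $T$.

As an example, $\E T^2=2\overline{w^2}-\overline w$ gives
\[
k_2^{\rm BTW}=\overline{w^2}-\overline w^{\,2},\qquad
k_2^{\rm Manna}=2\overline{w^2}-\overline w-\overline w^{\,2}.
\]
On the $3\times3$ lattice, $w$ takes the values $9/2$, $7/2$ and $11/4$ at the
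center, the edges and the corners \cite{SB}. Both models have $k_1=59/18$, while
$k_2=101/324$ for BTW and $k_2=2621/324$ for Manna.

\section{Results for large lattices and single avalanches}

\subsection{The cumulants on large lattices}

Assume in this subsection that the distribution of $\xi$ has the symmetries of the
cube. Define
\begin{equation}
\theta=\frac1m\,\E\Big|\sum_e\xi(e)\,e\Big|^2 ,
\end{equation}
the variance per grain of the total displacement in one toppling. Let $\tau_y$ be
the exit time from the unit cube of a Brownian motion with generator
$\nabla^2/2d$, started at $y$. We show that for every $q\ge1$
\begin{equation}\label{eq:limit}
\lim_{L\to\infty}\frac{k_q}{L^{2q}}=K_\theta^{(q)}(0),\qquad
K_\theta(z)=\ln\int_{[0,1]^d}\big(\E e^{\theta z\tau_y}\big)^{1/\theta}dy .
\end{equation}
For $\theta=0$ the integrand means $\exp(z\E\tau_y)$.

Put $\lambda=z/L^2$ and $v=\ln\phi$. Equation~(\ref{eq:phi}) becomes
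\begin{equation}\label{eq:v}
(1-A)v=\lambda+R(\delta v),\qquad
R(\delta)=\frac1m\ln\E e^{\sum_e\xi(e)\delta_e}-\frac1{2d}\sum_e\delta_e .
\end{equation}
The function $v_\theta=\theta^{-1}\ln\psi_{\theta\lambda}$ obeys the same equation
with $R$ replaced by
\[
R_\theta(\delta)=\frac1\theta\ln\Big(\frac1{2d}\sum_ee^{\theta\delta_e}\Big)
-\frac1{2d}\sum_e\delta_e .
\]
For $\theta=0$ we take $v_0=\lambda w$ and $R_0=0$.

Both nonlinearities are analytic near $\delta=0$ and vanish to second order there.
Consider complex functions that vanish outside $V$ and satisfy
$\max|\delta_ev|\le\epsilon/L$. By Eq.~(\ref{eq:reg}), the map
$v\mapsto(1-A)^{-1}[\lambda+R(\delta v)]$ sends them to functions with
$\max|\delta_ev|\le C(|z|+\epsilon^2)/L$, and has Lipschitz constant $C\epsilon$
in this norm. Choose $\epsilon$, and then $z_0$, small and independent of $L$. For
$|z|\le z_0$ the map is a contraction, and its fixed point is analytic in $z$ with
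$|v|\le\epsilon$. For real $z$ the fixed point is real, so it equals $\ln\phi$ by
uniqueness. The same reasoning applies to $v_\theta$. In particular, the functions
$\Lambda(z/L^2)$ are analytic and uniformly bounded in this disk.

To compare the two equations, split $\delta_e=o_e+s_e$ into parts that are odd and
even under $e\to-e$. The quadratic term of $R$ is
$(2m)^{-1}{\rm Var}\sum_e\xi(e)\delta_e$. By symmetry, the odd and even parts are
uncorrelated, and the total displacement has covariance matrix $m\theta/d$ times
the identity. The odd part thus contributes $(\theta/4d)\sum_eo_e^2$. It
contributes the same amount to $R_\theta$. Hence
\[
|R(\delta)-R_\theta(\delta)|\le C\max_e|s_e|^2+C\max_e|\delta_e|^3 .
\]
Let $r=(R-R_\theta)(\delta v)$. The right side of Eq.~(\ref{eq:v}) is
$O(L^{-2})$, so Eq.~(\ref{eq:reg}) gives $\sum_x|r|\le CL^{d-3}$.

The difference $D=v-v_\theta$ is bounded and satisfies
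\[
|(1-A)D|\le C\epsilon L^{-1}\max_e|\delta_eD|+|r| .
\]
Multiply by $|D|$, sum over $V$, and let $\mathcal E=\sum_xD^*(1-A)D$. We have
$\sum_{x,e}|\delta_eD|^2\le C\mathcal E$ and
$\sum_x|D|^2\le\mathcal E/(1-\rho)\le CL^2\mathcal E$. The Cauchy-Schwarz
inequality gives $\mathcal E\le C\epsilon\mathcal E+CL^{d-3}$. For small
$\epsilon$ it follows that $\overline{|D|^2}\le C/L$, and therefore
\[
\Lambda(z/L^2)=\ln\overline{e^{v_\theta}}+O(L^{-1/2}).
\]
For real $z\le0$ the right side tends to $K_\theta(z)$ by the invariance
principle. (For $\theta=0$ one also uses the uniform integrability of $T_x/L^2$,
given by Eq.~(\ref{eq:rwtail}).) By Vitali's theorem the convergence extends to
the disk and to all derivatives. This proves Eq.~(\ref{eq:limit}).

Let $a_j=\int(\E\tau_y)^jdy$. Since $\int\E\tau_y^2\,dy=2a_2$, the first two
limits are
\begin{equation}
k_1/L^2\to a_1,\qquad k_2/L^4\to(1+\theta)a_2-a_1^2 .
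\end{equation}
On the square, expansion in sine modes gives sums over odd $j,k\ge1$,
\[
a_1=\frac{256}{\pi^6}\sum\frac1{j^2k^2(j^2+k^2)}\approx0.1406,\qquad
a_2=\frac{1024}{\pi^8}\sum\frac1{j^2k^2(j^2+k^2)^2}\approx0.0272 .
\]
The BTW and two-vector models have $\theta=0$, the six-vector model has
$\theta=2/3$, and the Manna model has $\theta=1$.

\subsection{The tail of the Manna avalanche size distribution}

We now consider one avalanche of the Manna model in the steady state. We show that
for all $L\ge2$ and all integers $k\ge0$,
\begin{equation}\label{eq:tail}
e^{-CL^d}\ \le\ \frac{\Prob(n\ge k)}{\rho^k}\ \le\
\Big(C+\frac{Ck}{L^{d+2}}\Big)^{L^d+1},\qquad \rho=\cos\frac\pi{L+1}.
\end{equation}

For the upper bound take $\lambda=(1-\epsilon)\lambda_1$ in Eq.~(\ref{eq:one}).
Then $\Phi(\eta')\ge1$, and the avalanche starts with at most $M+1$ grains.
Equation~(\ref{eq:psibound}) gives
$\langle e^{\lambda n}\rangle\le(C/\epsilon)^{M+1}$, and hence
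\[
\Prob(n\ge k)\le\rho^ke^{\epsilon\lambda_1k}(C/\epsilon)^{M+1}.
\]
The choice $\epsilon=M/(M+\lambda_1k)$ gives the required bound.

For the lower bound we start from the full configuration $\eta\equiv1$. For some
$j$, the steady state has exactly $j$ empty sites with probability at least
$1/(M+1)$. The next $j$ grains fill these sites with probability
$j!/M^j\ge e^{-M}$. By stationarity, the full configuration has probability at
least $e^{-M}/(M+1)$.

After one more grain is added there are $M+1$ grains on $M$ sites. The avalanche
cannot end until a grain has left. Let $F$ be the product of $f$ over the
positions of these grains, with $F=0$ once a grain has left. The two grains of a
toppling move independently and $Af=\rho f$, so each toppling multiplies the mean
of $F$ by $\rho^2$. Since $F\le1$, the probability that no grain leaves during the
first $i$ topplings is at least $\rho^{2i}f(x)\prod_yf(y)$, where $x$ is the
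deposition site. On this event $n\ge2i+2$.

The identity $\prod_{l=1}^L\sin[\pi l/(L+1)]=(L+1)2^{-L}$ gives
$\prod_yf(y)\ge2^{-dM}$, and hence $\overline f\ge2^{-d}$. Taking
$i=\lfloor k/2\rfloor$ completes the proof of Eq.~(\ref{eq:tail}).

Comparing with Eq.~(\ref{eq:rwtail}), we conclude that on every lattice
\begin{equation}
\lim_{k\to\infty}\Prob(n\ge k)^{1/k}
=\lim_{k\to\infty}\Prob(T\ge k)^{1/k}=\cos\frac\pi{L+1}.
\end{equation}
The estimate is also uniform in $L$. Whenever $k/L^{d+2}\to\infty$, the ratio of
$-\ln\Prob(n\ge k)$ to $\lambda_1k$ tends to one. The BTW model has no avalanches
of such sizes, by Eq.~(\ref{eq:balance}).

\subsection{The moments of the BTW avalanche size for $d\ge5$}

We show that for $d\ge5$ and every real $q\ge1$,
\begin{equation}\label{eq:highd}
c_qL^{4q-2}\ \le\ \langle n^q\rangle\ \le\
C_qL^{4q-2}(\ln L)^{2(q-1)/(d-4)},
\end{equation}
with positive constants that depend only on $q$ and $d$.

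We use the following known facts \cite{Dhar90,IKP,BHJ}. Let $\Delta=2d(1-A)$ be
the toppling matrix, and merge the sites outside $V$ into a sink. An avalanche
started at $x$ consists of $N$ waves $W_1,\dots,W_N\subset V$. Each wave contains
$x$ and topples each of its sites once, so $n=2d\sum_j|W_j|$. For a set $W\ni x$,
the mean number of waves equal to $W$ is $\mu(W)$. Here $\mu(W)\det\Delta$ is the
number of spanning forests with two trees, one containing the sink and the other
having vertex set $W$. Moreover, $\mu(x,y\in W)=\Delta^{-1}(x,y)=g(x,y)/2d$.
Define
\[
\mu_q=\Big\langle\sum_j|W_j|^q\Big\rangle=\frac1M\sum_W\mu(W)|W|^{q+1}.
\]

{\it Upper bounds for waves.} Given $x\in W$, the forest is generated by Wilson's
algorithm \cite{Wilson}, with roots at $x$ and at the sink. Walkers are released
one after another, and the loop erasure of each path is added to the forest when
the path hits it. Start with walkers from $y_1,\dots,y_q$. These sites all lie in
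$W$ only if the first path ends at $x$ and each later path ends on an earlier one.

Cut the paths at their meeting points. This gives one of the $(2q-3)!!$ binary
tree diagrams with root $x$ and leaves $y_1,\dots,y_q$. Summing over each of the
$2q-1$ path segments, which may have length zero, gives a factor $g$. Since
$\mu(x\in W)\le C$, the quantity $\mu(x,y_1,\dots,y_q\in W)$ is at most $C$ times
the sum of these diagrams.

Let $B_r$ be the ball of radius $r\ge1$ around $x$, and let
$H(y)=(1+|y-x|/r)^{2-d}$. The bound on $g$ gives
\[
\sum_{y'\in B_r}g(y,y')\le Cr^2H(y),\qquad
\sum_{y'}g(y,y')H(y')^2\le Cr^2H(y).
\]
The second inequality uses $2(d-2)>d$. Sum the leaves of a diagram over $B_r$, and
then sum its branch points in turn toward the root. The result is at most
$(Cr^2)^{2q-1}$. Thus, for integer $q\ge1$,
\begin{equation}\label{eq:wavemom}
\sum_{W\ni x}\mu(W)\,|W\cap B_r|^q\le C^qq!\,r^{4q-2},
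\end{equation}
with $C$ independent of $q$. Summing the exponential series gives
\begin{equation}\label{eq:fat}
\mu\big(x\in W,\ |W\cap B_r|\ge k\big)\le Ce^{-ck/r^4}.
\end{equation}
Taking $r=dL$ in Eq.~(\ref{eq:wavemom}) and using H\"older's inequality, we also
get $\mu_q\le C_qL^{4q-2}$ for all real $q\ge1$.

{\it The number of waves.} Let $u(y)$ be the number of topplings at $y$, with
$u=0$ outside $V$. Then $u\le u(x)=N$. In $V$, the function $\Delta u$ is the
initial height, including the added grain, minus the final height. It is at most
$2d$. Hence $u\le1+Au$ on all of $\mathbb Z^d$, and $N\le r^2+(A^{r^2}u)(x)$ for
every integer $r\ge1$.

After $r^2$ steps a walker from $x$ is outside $B_{2r}$ with probability at most
$1/4$, and is at any given site with probability at most $C_0r^{-d}$. Therefore
\[
N\le r^2+\frac N4+C_0r^{-d}\sum_{j=1}^N|W_j\cap B_{2r}| .
\]
If every wave has at most $r^d/4C_0$ sites in $B_{2r}$, this forces $N\le2r^2$.
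The probability that some wave has more is at most the mean number of such waves.
By Eq.~(\ref{eq:fat}),
\begin{equation}\label{eq:N}
\Prob(N>2r^2)\le C\exp(-cr^{d-4}).
\end{equation}

Now use $(n/2d)^q\le N^{q-1}\sum_j|W_j|^q$ when $N\le2r^2$, and
Eq.~(\ref{eq:balance}) otherwise. This gives
\[
\langle n^q\rangle\le C_qr^{2(q-1)}\mu_q+C_qL^{q(d+2)}\exp(-cr^{d-4}).
\]
Choosing $r^{d-4}$ to be a large multiple of $\ln L$ proves the upper bound in
Eq.~(\ref{eq:highd}).

{\it Lower bounds.} Since $\langle n^q\rangle\ge\mu_q$, it suffices to bound
$\mu_q$ from below. We begin with $q=2$. As in Ref.~\cite{Yan}, we merge a
loop-erased path with the sink. Classify the forests with $z\notin W$ by the path
$\gamma$ from $z$ to the sink. Let $\Delta_\gamma$ be the restriction of $\Delta$
to $V\setminus\gamma$. The number of forests with a given $\gamma$ and with
$x,y\in W$ is $\det\Delta_\gamma\cdot\Delta_\gamma^{-1}(x,y)$, where the inverse
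is extended by zero on $\gamma$. Also, $\det\Delta_\gamma/\det\Delta$ is the
probability that the loop-erased walk from $z$ is $\gamma$. Consequently
\[
\mu(x,y,z\in W)=\Delta^{-1}(x,y)-\E\,\Delta_\gamma^{-1}(x,y).
\]
Release an independent walker from $x$, and let $Y$ be the site at which it first
hits $\gamma$. We say that $Y$ exists if this happens inside $V$. Summing over
$x,y,z$ and using the Markov property gives
\begin{equation}\label{eq:mu2}
2dM\mu_2=\sum_{x,z}\E\big[w(Y);\,Y\text{ exists}\big].
\end{equation}

Let $J$ be the number of pairs of times at which the two unerased walks, from $x$
and from $z$, occupy the same site of $V$. Then
\begin{align*}
\sum_{x,z}\E J&=\sum_yw(y)^2\ge cL^{d+4},\\
\sum_{x,z}\E J^2&\le\sum_{y,y'}[w(y)+w(y')]^2g(y,y')^2\le CL^{d+4}.
\end{align*}
The last step uses $d\ge5$. By the Cauchy-Schwarz inequality,
$\sum_{x,z}\Prob(J>0)\ge cL^{d+4}$.

Lyons, Peres and Schramm \cite{LPS} proved the following for two independent
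transient Markov chains with the same transition probabilities. The probability
that one meets the loop erasure of the other is at least $2^{-8}$ times the
probability that the two paths meet. This applies to walks stopped on leaving $V$:
continue each along one of many extra rays, chosen at random, and let the number
of rays tend to infinity. Thus $\sum_{x,z}\Prob(Y\text{ exists})\ge cL^{d+4}$.

The part of this sum with $w(Y)\le\epsilon L^2$ is at most
$\sum_{y:\,w(y)\le\epsilon L^2}w(y)^2\le\epsilon^2L^{d+4}$. For a small fixed
$\epsilon$, Eq.~(\ref{eq:mu2}) now gives $\mu_2\ge cL^6$.

Finally, $\ln\mu_q$ is convex in $q$. Hence $\mu_q\ge\mu_2^{q-1}/\mu_1^{q-2}$ for
$q\ge2$, and $\mu_q\ge\mu_2^{3-q}/\mu_3^{2-q}$ for $1\le q\le2$. With the upper
bounds on $\mu_1$ and $\mu_3$, both give $\mu_q\ge c_qL^{4q-2}$. This completes
the proof of Eq.~(\ref{eq:highd}). We conclude that $\sigma(q)=4q-2$ for all
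$q\ge1$ when $d\ge5$.

\section{Discussion}

The equality of the average avalanche sizes holds because the first order in
$\lambda$ of Eq.~(\ref{eq:phi}) involves only the mean of the relaxation vector.
At the next order its fluctuations enter, and on large lattices they do so only
through $\theta$. This parameter does not follow the division into deterministic
and stochastic models. The stochastic two-vector model has the same limit as the
BTW model, while the three stochastic variants have three different limits. The
ratios $k_q/k_1^q$ therefore cannot serve to identify the Manna universality
class.

The cumulants $k_q$ should not be confused with the moments of one avalanche. The
former are $O(L^{2q})$ in every dimension, and they include the correlations
between successive avalanches. The latter can be much larger, as
Eq.~(\ref{eq:highd}) shows. There is thus no conflict with the value
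$\sigma(2)\approx4.7$ measured on the square lattice \cite{SB}. For $d\ge5$ the
walker that accounts for the moments of one avalanche is a branching one, and the
diagrams of Sec.~V\,C are those of its total path length. The resulting avalanche
dimension, $4$, agrees with the mean-field behavior expected there
\cite{Priezzhev,Hutchcroft}.

Equation~(\ref{eq:tail}) also limits the usual finite-size scaling form for the
Manna model. The far tail is governed by $k/L^2$. A cutoff function of $k/L^D$
with $D>2$ therefore cannot describe the whole tail, although it may describe the
range seen in simulations.

Several questions remain open. The bounds in Eq.~(\ref{eq:highd}) differ by a
power of $\ln L$. Their proof requires waves to occupy a small fraction of a
large ball, and does not extend to $d\le4$. Nothing here determines the
single-avalanche exponents on the square lattice, or shows that they differ
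between the BTW and Manna models.

\section{Summary and Conclusions}

The equality between the average avalanche size and the average path length of a
random walker is the first term of an exact identity between generating
functions. For the Manna model, the accumulated avalanche size has the cumulants
per avalanche and the large deviations of a sum of independent path lengths. For
the BTW model, only the randomness of the starting site remains. On large lattices
these are the members $\theta=1$ and $\theta=0$ of an explicit family that covers
all the symmetric relaxation rules. For a single avalanche, the walker gives the
exact decay rate of the Manna size distribution, and a branching walker gives the
moment exponents $\sigma(q)=4q-2$, $q\ge1$, of the BTW model in five or more
dimensions.

\end{document}
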